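\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\MA}{\hat{\mathcal{A}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\bu}{{\bullet}}
\newcommand{\st}{{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Bell patterns of modified ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Settling a conjecture of Duncan and Steingr\'imsson, Cerbai found seven patterns whose avoidance on modified ascent sequences gives the Bell numbers. We prove that there are exactly eleven such patterns, the new ones being $11223$, $11232$, $12334$ and $12343$. We also show that the conjecture is the case $k=2$ of an equidistribution that holds for every $k\ge1$, enumerate the corresponding classes, and obtain Wilf-equivalences that allow an arbitrary direct summand. Finally, we prove that a map conjectured by Cerbai to be a bijection is one.
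\end{abstract}

\section{Introduction}

Modified ascent sequences were introduced by Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK} in their study of $(\mathbf{2+2})$-free posets. They are counted by the Fishburn numbers
$$
1,\,2,\,5,\,15,\,53,\,217,\,1014,\,\dots
$$
Duncan and Steingr\'imsson~\cite{DS} conjectured that forbidding any one of $212$, $1212$, $2132$, $2213$, $2231$ and $2321$ gives instead the Bell numbers $B_n$,
$$
1,\,2,\,5,\,15,\,52,\,203,\,877,\,\dots,
$$
with ascents distributed according to the reversed Stirling numbers of the second kind. Cerbai~\cite{Ce1} proved this for the first five patterns and for $12132$, by two different recursive constructions. He then settled $2321$ by a third method~\cite{Ce2}. To our knowledge, no further pattern with this enumeration has been reported. We determine all of them, with no assumption on their length.

Let $\MA_n(y)$ be the set of modified ascent sequences of length $n$ that avoid $y$. Let $\MA_{n,m}(y)$ consist of those with maximum $m$, that is, with $m-1$ ascents.

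\begin{theorem}\label{thm_bell}
A pattern $y$ satisfies $|\MA_n(y)|=B_n$ for all $n$ if and only if it is one of
$$
212,\ 1212,\ 2132,\ 12132,\ 2213,\ 2231,\ 2321,\quad 11223,\ 11232,\quad 12334,\ 12343.
$$
The refinement $|\MA_{n,m}(y)|=S(n,n-m+1)$ holds for the first nine patterns and fails for the last two.
\end{theorem}

The equivalences in this theorem are instances of two general results. Exponents in a word denote repeated letters. For $k\ge1$, let $\PP_k$ consist of the $4k-1$ patterns
$$
11\,2^b\,3\,2^e,\qquad 2^b\,13\,2^e,\qquad 2^b\,3\,2^e\,1,\qquad\text{and, if $e\ge1$,}\quad 2^b\,1\,2^e,
$$
where $b\ge1$, $e\ge0$ and $b+e=k$.

\begin{theorem}\label{thm_family}
For every $k\ge1$ and every $y\in\PP_k$,
$$
|\MA_{n,m}(y)|=\sum\ \prod_{a=1}^m
\binom{j_{a-1}-1+\min(c_a,k-1)}{j_{a-1}-1}\binom{c_a}{j_a-j_{a-1}+1}.
$$
Here $j_0=1$, $j_m=0$, and the sum is over all positive integers $j_1,\dots,j_{m-1}$ and $c_1,\dots,c_m$ with $c_1+\dots+c_m=n$.
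\end{theorem}

The patterns in $\PP_1=\{1123,213,231\}$ are known to give the Catalan numbers~\cite{CC,Ce2}, and $\PP_2=\{11223,11232,2213,2132,2231,2321,212\}$ gives the Bell numbers. Next, write $y\oplus\sigma$ for $y$ followed by a copy of $\sigma$ whose entries are increased by $\max(y)$.

\begin{theorem}\label{thm_sums}
For every pattern $\sigma$, possibly empty, and every $k\ge1$,
$$
|\MA_n(11\oplus\sigma)|=|\MA_n(12\oplus\sigma)|
\quad\text{and}\quad
|\MA_{n,m}(2^k1\oplus\sigma)|=|\MA_{n,m}(112^k\oplus\sigma)|.
$$
\end{theorem}

In Section~\ref{sec_prel}, we build modified ascent sequences one value at a time, leaving placeholders for the larger values. This adapts the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}.

In Section~\ref{sec_family}, we show that all the patterns in $\PP_k$ act on this construction through the same linear operator. This gives Theorem~\ref{thm_family}, together with an equidistribution on the set of all modified ascent sequences. For set partitions, equivalences obtained by moving the $1$ within $2^b12^e$ were found by Jel\'inek and Mansour~\cite{JM}. We then derive product formulas for $k=2,3$ and answer a question from~\cite{Ce1}.

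In Section~\ref{sec_sums}, we prove Theorem~\ref{thm_sums}. The idea of freezing the part of a word that contains the summand $\sigma$ comes from the work of Babson and West~\cite{BW} and of Backelin, West and Xin~\cite{BWX} on permutations.

In Section~\ref{sec_bell}, we complete the proof of Theorem~\ref{thm_bell}. No computer calculation is needed. Open questions are collected in Section~\ref{sec_final}.

\section{Preliminaries}\label{sec_prel}

A \emph{Cayley permutation}, or \emph{pattern}, is a word whose set of entries is $[m]=\{1,\dots,m\}$ for some $m$. A word \emph{contains} $y$ if it has a subsequence order isomorphic to $y$, and \emph{avoids} $y$ otherwise. An entry is a \emph{leftmost copy} if its value does not appear earlier, and a \emph{repeat} otherwise. It is an \emph{ascent top} if it is the first entry or is larger than its predecessor.

We use the characterization by Cerbai and Claesson~\cite{CC} as a definition: a \emph{modified ascent sequence} is a Cayley permutation whose ascent tops are exactly its leftmost copies. The set of these sequences is $\MA$, with subscripts and forbidden patterns indicated as above. Every nonempty $x\in\MA$ starts with $1$. Its \emph{runs}, the maximal strictly increasing factors, start at $x_1$ and at the repeats. We shall use the equalities~\cite[Section~3]{Ce1}
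\begin{equation}\label{eq_same}
\MA(212)=\MA(1212)=\MA(2132)=\MA(12132).
\end{equation}

\subsection{Skeletons}

Let $\st$ be a letter larger than every integer. A \emph{skeleton of level} $a\ge1$ is a word over $[a]\cup\{\st\}$ such that
\begin{itemize}
\item it starts with $1$, uses each of $1,\dots,a$, and has no two adjacent stars;
\item a numerical entry is an ascent top if and only if it is a leftmost copy.
\end{itemize}
Only numerical entries of a skeleton will be called repeats. The skeletons of level $m$ without stars are the modified ascent sequences with maximum $m$. From $x\in\MA$ we obtain its skeleton of level $a\le\max(x)$ by replacing each maximal factor of entries larger than $a$ with a star. The same operation sends a skeleton of level $a+1$ to a skeleton $S$ of level $a$, and we call the former a \emph{refinement} of $S$.

Write $\bu$ for $a+1$, and suppose that $S$ has $j$ stars. A refinement replaces them with nonempty words $W_1,\dots,W_j$ over $\{\bu,\st\}$ that have no adjacent stars and contain at least one $\bu$ in total. A copy of $\bu$ is an ascent top exactly when it starts its word. So the only further condition is that the first word containing $\bu$ starts with $\bu$, and all the other words start with $\st$. Separating the words by bars, we can restate this as follows.

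\begin{lemma}\label{lem_refine}
The refinements of a skeleton with $j$ stars correspond bijectively to the words
\begin{equation}\label{eq_W}
W_1|\cdots|W_j=(\st|)^i\;\bu\,g_1\;\bu\,g_2\cdots\bu\,g_c,\qquad i\ge0,\ c\ge1,
\end{equation}
with $j-1$ bars, in which each \emph{gap} $g_\ell$ equals $(|\st)^r$ or $\st(|\st)^r$ for some $r\ge0$.
\end{lemma}

We give weight $t$ to a numerical entry (including $\bu$), weight $v$ to a star and weight $q$ to a bar. Throughout, let
$$
Y=1+v,\qquad H=\frac1{1-qv},\qquad A=\frac{tY}{1-tY},\qquad U=Y+vA=\frac{1-t}{t}\,A.
$$
The prefixes $(\st|)^i$ have total weight $H$, the gaps have total weight $YH$, and the gaps without bars have total weight $Y$. The words~\eqref{eq_W} without bars have total weight $A$, and so do the skeletons of level $1$.

For $1\le k\le\infty$, define an operator $T_k$ on $\mathbb{Z}[v][[t]]$, linear over $\mathbb{Z}[[t]]$, by $T_k(1)=0$ and
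\begin{equation}\label{eq_T}
T_k(v^j)=v^{j-1}\sum_{c\ge1}\binom{j-1+\min(c,k-1)}{j-1}(tY)^c\qquad(j\ge1).
\end{equation}
Equivalently,
\begin{equation}\label{eq_Tq}
\sum_{j\ge1}q^{j-1}T_k(v^j)=H\sum_{c\ge1}(tY)^cH^{\min(c,k-1)}.
\end{equation}
Note that $T_k(v)=A$, and that $T_\infty(v^j)$ is the total weight of all the tuples $(W_1,\dots,W_j)$ in Lemma~\ref{lem_refine}.

\section{Patterns $2^b132^e$, $112^b32^e$ and $2^b32^e1$}\label{sec_family}

Fix $y\in\PP_k$. A value is a \emph{pivot} of a word if it plays the role of $2$ in some occurrence of $y$. For $e\ge1$, the patterns $2^b12^e$ and $2^b132^e$ have the same pivots in any $x\in\MA$. Indeed, given an occurrence of $2^b12^e$, the first copy of the pivot to the right of the ``$1$'' is a repeat, and is therefore preceded by a larger entry. Hence we only need to treat the three patterns in the title of this section.

Each of them contains a single $3$. Consequently, a value $p\le a$ is a pivot of a skeleton $S$ of level $a$ if and only if it is a pivot of any given refinement of $S$. Call a refinement \emph{good} if $a+1$ is not a pivot. Let $\omega(S)$ be the total weight of the tuples $(W_1,\dots,W_j)$ that give good refinements of $S$.

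\begin{lemma}\label{lem_M}
If $y=2^b132^e$ and $S$ has $j$ stars, then $\omega(S)=T_k(v^j)$.
\end{lemma}
\begin{proof}
The bars in~\eqref{eq_W} stand for entries smaller than $\bu$, and each bar is followed by a star. Thus a refinement is good if and only if none of $g_b,\dots,g_{c-e}$ contains a bar. This leaves $\min(c,k-1)$ gaps unrestricted, and the claim follows from~\eqref{eq_Tq}.
\end{proof}

For the other two patterns, $\omega(S)$ is not determined by the number of stars, and we group the skeletons in pairs. If $y=2^b32^e1$, call a star \emph{special} if it is the last letter of the skeleton. If $y=112^b32^e$, call a star \emph{special} if no repeat lies to its left. An entry following a star is a repeat. So in the second case a special star sits immediately before the first repeat, or at the end if there are no repeats.

In both cases a special star can be freely inserted or deleted. For deletion in the second case, note that the first repeat is at most the last numerical entry before it. The skeletons of level $a$ therefore split into pairs $\{S,S^+\}$, where $S$ has no special star and $S^+$ is $S$ with one inserted. A special star belongs to no occurrence of $y$, so $S$ and $S^+$ have the same pivots.

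\begin{lemma}\label{lem_LR}
Let $y=112^b32^e$ or $y=2^b32^e1$. If $S$ has $j\ge0$ stars, none of them special, then
$$
\omega(S)+\omega(S^+)=T_k(v^j+v^{j+1}).
$$
\end{lemma}
\begin{proof}
A refinement of $S$ or $S^+$ is good if and only if the concatenation of the words replacing the nonspecial stars has no subsequence $\bu^b\,\st\,\bu^e$. Let $Q_j=\omega(S)$, so that $Q_0=0$. Every nonempty gap contains a star, so $Q_j$ counts the words~\eqref{eq_W} in which $g_b,\dots,g_{c-e}$ are empty. With $\rho=tYH$ and $\Sigma=\rho+\dots+\rho^{k-1}$, this gives
$$
\sum_{j\ge0}q^jQ_j=qH\Bigl(\Sigma+\frac{t}{1-t}\,\rho^{k-1}\Bigr).
$$
In a refinement of $S^+$, the special star receives none, all, or some but not all of the copies of $\bu$. These cases contribute $vQ_j$, $Av^j$ and $vAQ_j$, respectively. In the last case, the later of the two parts, special and nonspecial, needs an additional star in front of its first $\bu$. This accounts for the factor $v$, and it does not affect goodness since $b\ge1$. Hence $\omega(S)+\omega(S^+)=UQ_j+Av^j$. Now
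\begin{align*}
\sum_{j\ge0}q^j\,(UQ_j+Av^j)&=H\bigl(qU\Sigma+qA\rho^{k-1}+A\bigr),\\
\sum_{j\ge0}q^j\,T_k(v^j+v^{j+1})&=H(1+q)\bigl(\Sigma+A\rho^{k-1}\bigr),
\end{align*}
the second line by~\eqref{eq_Tq}. The two series are equal if and only if
\begin{equation}\label{eq_key}
\bigl(1-qv(1+A)\bigr)\Sigma=A(1-\rho^{k-1}).
\end{equation}
We have $(1+A)(1-qv)\rho=(1+A)tY=A$, that is, $\bigl(1-qv(1+A)\bigr)\rho=A(1-\rho)$. Multiplying by $\Sigma/\rho$ gives~\eqref{eq_key}.
\end{proof}

\begin{theorem}\label{thm_pivots}
The set of pivots has the same distribution on $\MA_{n,m}$ for all $y\in\PP_k$. Furthermore, $\sum_n|\MA_{n,m}(y)|\,t^n=(T_k^m v)|_{v=0}$.
\end{theorem}
\begin{proof}
Fix $I\subseteq[m]$, and let $P_a$ be the total weight of the skeletons of level $a$ with no pivot in $I$. The value $1$ is never a pivot, so $P_1=A=T_kv$. If $a+1\notin I$, then $P_{a+1}=T_\infty P_a$. If $a+1\in I$, then $P_{a+1}=T_kP_a$, by summing Lemma~\ref{lem_M} over skeletons or Lemma~\ref{lem_LR} over pairs. Thus $P_m|_{v=0}$ does not depend on $y$. Inclusion--exclusion over $I$ gives the first claim, and the choice $I=[m]$ gives the second.
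\end{proof}

Theorem~\ref{thm_family} follows by expanding $Y^c=(1+v)^c$ in~\eqref{eq_T}.

\subsection{The cases $k=2$ and $k=3$}

\begin{corollary}\label{cor_gf}
Let $k\in\{2,3\}$, $\delta=k-2$ and $y\in\PP_k$. Then
$$
\sum_{n,m\ge1}|\MA_{n,m}(y)|\,t^nz^m
=z\sum_{g\ge1}t^g\prod_{i=1}^g\frac{1+\delta\binom{i-1}{2}zt}{1-izt+\delta\binom i2zt^2}.
$$
In particular, $|\MA_{n,m}(y)|=S(n,n-m+1)$ for $y\in\PP_2$.
\end{corollary}
\begin{proof}
Summing the series in~\eqref{eq_T} gives $T_k(v^j)=Av^{j-1}\bigl(j+\delta tY\binom j2\bigr)$. That is, $T_k=A\bigl(\partial_v+\tfrac12\delta tYv\,\partial_v^2\bigr)$, and so
$$
(1-tY)\,T_k(Y^g)=tY^g\Bigl(g+\delta t(Y-1)\tbinom g2\Bigr).
$$
Write $F=\sum_{m\ge1}z^mT_k^mv=\sum_{g\ge1}F_g(t,z)Y^g$. Multiply $F=zA+zT_kF$ by $1-tY$ and compare the coefficients of $Y^g$. We get $(1-zt)F_1=zt$ and, for $g\ge2$,
$$
\Bigl(1-gzt+\delta\tbinom g2zt^2\Bigr)F_g=t\Bigl(1+\delta\tbinom{g-1}2zt\Bigr)F_{g-1}.
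$$
Setting $Y=1$ proves the formula. The last claim follows from the classical identity $\prod_{i=1}^g(1-iw)^{-1}=\sum_nS(n,g)w^{n-g}$.
\end{proof}

For $k=3$, the counting sequence begins $1,2,5,15,53,216,998,5155$.

\subsection{A bijection with restricted growth functions}

Cerbai~\cite[Section~3.1]{Ce1} defined a map $\psi$ on $\MA$ as follows. Go through the entries of $x$ by increasing value, and from left to right among equal values. Give $x_1$ the label $1$, give each repeat the smallest unused label, and give each other entry the label of its left neighbour in $x$. Then $\psi(x)$ lists the labels in the order in which they were assigned. It is a restricted growth function: it starts with $1$, and each entry exceeds the maximum of the previous ones by at most one. There are $B_n$ such words of length $n$. The next statement was left open in~\cite{Ce1}, where it is supported by numerical evidence.

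\begin{proposition}
The map $\psi$ is a bijection from $\MA_n(2213)$ to the restricted growth functions of length $n$.
\end{proposition}
\begin{proof}
Both sets have $B_n$ elements, so it suffices to recover $x$ from $\psi(x)$. Cut $\psi(x)$ before each entry that is not a strict left-to-right maximum. The $a$th piece tells us the number of copies of $a$ in $x$ and the label $\ell_a$ of the leftmost one.

Suppose that we know the labelled subword of entries at most $a$, as we do for $a=1$. The entries of $x$ with a given label form a run. Hence the stars in the skeleton of level $a$ come right after the last entries of this subword with label $\ell$, for exactly those of its labels $\ell$ that lie in $\{\ell_i:i>a\}$. So this skeleton is known. The leftmost copy of $a+1$ lies in the star that follows the label $\ell_{a+1}$. By the proof of Lemma~\ref{lem_M}, the gaps $g_2,\dots,g_c$ contain no bar, so all the other copies lie in the last star. This determines the labelled subword of entries at most $a+1$.
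\end{proof}

\section{Patterns $11\oplus\sigma$, $12\oplus\sigma$ and $2^k1\oplus\sigma$}\label{sec_sums}

The two propositions of this section make up Theorem~\ref{thm_sums}.

\begin{proposition}\label{prop_11}
For every pattern $\sigma$, we have $|\MA_n(11\oplus\sigma)|=|\MA_n(12\oplus\sigma)|$.
\end{proposition}
\begin{proof}
Call a nonempty word \emph{admissible} if none of its repeats is an ascent top. Its \emph{core} is obtained by deleting each entry that equals the minimum of the entries before it, and rescaling to a Cayley permutation. An admissible word contains $1\oplus\sigma$ if and only if its core does.

A maximal string of deleted entries is followed by a leftmost copy or by nothing. So, up to order isomorphism, the admissible words with core $z$ are obtained by inserting any number of copies of the current minimum at each \emph{site} of $z$. The sites are the end of $z$ and the places just before a leftmost copy other than $z_1$. Among these leftmost copies, suppose that $\alpha$ are ascent tops, $\beta$ are left-to-right minima, and $\gamma$ are neither. Let $u=1/(1-t)$.

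First let $x\in\MA$ be nonconstant, and delete its $1$s. The resulting word $w$ is admissible, and $x$ contains $12\oplus\sigma$ if and only if $w$ contains $1\oplus\sigma$. We obtain all the $x$ that lead to the core $z$ as follows. Increase the entries of $z$ by one and put a nonempty string of $1$s in front. Then insert a word $\mu^i1^j$ at each site, where $\mu$ is the current minimum of the increased $z$. We need $j\ge1$ at the $\beta$ sites of the second kind, and $i+j\ge1$ at the $\gamma$ sites of the third kind. There are no other conditions. The length generating function of these $x$ is thus
\begin{equation}\label{eq_core}
t^{|z|}\,(u-1)\,(u^2)^{\alpha+1}(u^2-u)^\beta(u^2-1)^\gamma.
\end{equation}

Next let $x\in\MA$ have a repeat, and write $x=Iw$, where $I$ is the first run. Again $w$ is admissible. Its left-to-right minima are repeats of $x$, so $x$ contains $11\oplus\sigma$ if and only if $w$ contains $1\oplus\sigma$. Given an admissible $w$ and an increasing $I$, the word $Iw$ is order isomorphic to a modified ascent sequence with first run $I$ precisely under the following condition. A value of $w$ appears in $I$ if and only if its leftmost copy in $w$ is $w_1$ or is not an ascent top of $w$.

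Fix the core $z$ of $w$, and count the inserted minima together with these forced entries of $I$. The entry $z_1$ contributes $t$ and the final site contributes $u$. The sites of the three kinds contribute $u$, $tu$ and $t+(u-1)$, respectively. Moreover, $I$ may contain any number of further values in each of the $\alpha+\beta+\gamma+2$ intervals cut out by the values of $w$. The total is
$$
t^{|z|}\,(tu)\,(u^2)^{\alpha+1}(tu^2)^\beta(tu+u^2-u)^\gamma,
$$
which equals~\eqref{eq_core} because $tu=u-1$.

Now sum over the cores that contain $1\oplus\sigma$. The sequences $11\cdots1$ and $12\cdots n$ that we left out avoid $12\oplus\sigma$ and $11\oplus\sigma$, respectively. So the two patterns are contained in equally many sequences of each length.
\end{proof}

\begin{proposition}
For every pattern $\sigma$ and $k\ge1$, we have $|\MA_{n,m}(2^k1\oplus\sigma)|=|\MA_{n,m}(112^k\oplus\sigma)|$.
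\end{proposition}
\begin{proof}
For $x\in\MA_{n,m}$ and $a\in[m]$, let $p_a$ be the largest position at which an occurrence of $\sigma$ with all entries larger than $a$ begins, with $p_a=0$ if there is none. If $\sigma$ is empty, append an entry $m+1$ to $x$ and let every $p_a$ be its position. Note that $p_1\ge p_2\ge\cdots$. Call $a$ \emph{L-bad} if it plays the role of $2$ in an occurrence of $112^k$ to the left of position $p_a$. Define \emph{R-bad} in the same way, using $2^k1$.

Let $N_a$ count the sequences with no L-bad value at most $a$ and no R-bad value larger than $a$. Then $N_1$ and $N_m$ are the two sides of our claim. We show that $N_a=N_{a+1}$.

Let $X$ be the set of sequences with no L-bad value at most $a$ and no R-bad value larger than $a+1$. We must show that $a+1$ fails to be L-bad in as many members of $X$ as it fails to be R-bad. Put $p=p_{a+1}$, and let $c$ be the number of copies of $a+1$ to the left of position $p$. If $c=0$, then $a+1$ is not bad in either sense, so assume $c\ge1$.

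Define the \emph{trace} of $x$ by marking $x_p$ and replacing certain factors with bars: to the left of $x_p$, each maximal factor of entries at most $a+1$; to its right, each maximal factor of entries at most $a$. The trace determines the R-bad values larger than $a+1$. Fix $c$ and a trace $D$ that occur in $X$. A member of $X$ with these data gives a pair $(S,W)$:
\begin{itemize}
\item $S$ is its skeleton of level $a$, with the star containing $x_p$ marked. The data prescribe the number of numerical entries of $S$, the number of stars after the marked one, and whether $S$ ends with a star. In addition, no value at most $a$ may be L-bad. This condition depends only on $S$ and $D$, since they determine the suffix starting at $x_p$, which contains the positions $p_1,\dots,p_a$.
\item $W$ is the word~\eqref{eq_W} describing its skeleton of level $a+1$, cut off after the star containing $x_p$. It has the form~\eqref{eq_W}, with one component for each star of $S$ up to the marked one. It ends with a star, has $c$ copies of $\bu$, and has a number of stars prescribed by $D$.
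\end{itemize}
Conversely, each such pair gives a unique member of $X$ with these data, by substituting the factors of $D$ for the stars. Indeed, ascent tops and leftmost copies agree for entries at most $a$ because of $S$, for the first $c$ copies of $a+1$ because of $W$, and for all other entries because of $D$.

Call a star of $S$ special if no repeat lies to its left. If the marked star is special, then it is the first star, and $a+1$ is not bad in either sense. The remaining skeletons split into pairs $\{S,S^+\}$ as in Section~\ref{sec_family}, since the special star affects none of the conditions above. Suppose that the marked star is the $j$th star of $S$. Let $K_i$ be the weight of the tuples $(W_1,\dots,W_i)$ of the form~\eqref{eq_W} with fewer than $k$ copies of $\bu$, where $K_0=0$. Let $K_i^*$ be the weight of those that end with a star. Deleting that star gives $K_j^*=v(K_j-K_j^*)+vK_{j-1}$, that is,
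$$
K_j^*=\frac vY\,(K_{j-1}+K_j).
$$

The value $a+1$ is not L-bad if and only if the nonspecial components of $W$ have fewer than $k$ copies of $\bu$ in total. By the same three cases as in Lemma~\ref{lem_LR}, the weight of these $W$, for $S$ and $S^+$ together, is $UK_j^*+Av^j$.

The value $a+1$ is not R-bad if and only if the components of $W$ other than the last have fewer than $k$ copies of $\bu$ in total. Suppose that there are $i$ such components. The last component ends with a star, and it contains none, all, or some but not all of the copies of $\bu$. The weight is therefore
$$
vK_i+\frac{vA}{Y}\,v^i+\frac{vA}{Y}\,vK_i=\frac vY\,(UK_i+Av^i).
$$
Adding the cases $i=j-1$ for $S$ and $i=j$ for $S^+$ gives $UK_j^*+Av^j$ again. Extracting the coefficient prescribed by $c$ and $D$ completes the proof.
\end{proof}

For instance, $221$, $1122$ and $1233$ are Wilf-equivalent on $\MA$, and so are $2134$, $11234$ and $12345$.

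\section{Patterns counted by the Bell numbers}\label{sec_bell}

Call $y$ a \emph{Bell pattern} if $|\MA_n(y)|=B_n$ for all $n$. By Corollary~\ref{cor_gf} and~\eqref{eq_same}, the first nine patterns of Theorem~\ref{thm_bell} are Bell patterns with the stated distribution. By Proposition~\ref{prop_11}, with $\sigma=112$ and $\sigma=121$, the patterns $12334$ and $12343$ are Bell patterns too. Their distribution is different: the only member of $\MA_5$ that each of them excludes has maximum $4$, whereas the one excluded by $11223$ has maximum $3$.

It remains to show that there are no others. Comparing the Fishburn and Bell numbers, a Bell pattern is contained in no modified ascent sequence of length at most $4$, and in exactly
\begin{equation}\label{eq_diff}
1,\quad14,\quad137\qquad\text{sequences of length}\qquad5,\quad6,\quad7,
\end{equation}
respectively.

\subsection{Reduction to finitely many candidates}

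Let $x\in\MA$ have maximum $m$. Its leftmost copies form a permutation $\pi=\pi(x)$ of $[m]$. A \emph{cell} of $\pi$ is a pair $(a,h)$ such that $a\le h$ and $a$ is weakly to the left of $h$ in $\pi$. There are $\kappa(\pi)=\binom{m+1}2-\mathrm{inv}(\pi)$ cells, where $\mathrm{inv}$ counts inversions.

Cutting $x$ before each ascent top gives weakly decreasing blocks. So $x$ is determined by $\pi$ and by the number, for each cell $(a,h)$, of repeats of $a$ in the block that starts with $h$. Increasing one of these numbers by one gives another modified ascent sequence, which we call an \emph{extension} of $x$.

\begin{lemma}\label{lem_cov}
Let $y\in\MA_{n,m}$, and let $s$ be the number of values that occur exactly once in $y$. The number of sequences in $\MA_{n+1}$ that contain $y$ is
$$
\cov(y)=\kappa(\pi(y))+1-s+\sum_a(m+1-a),
$$
where $a$ ranges over the first entries of the runs of $y$, with multiplicity.
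\end{lemma}
\begin{proof}
Let $y$ arise from $x\in\MA_{n+1}$ by deleting an entry and rescaling. Suppose first that $\max(x)=m$. If a leftmost copy was deleted, then the second copy of its value became an ascent top, so the two were adjacent. Hence we may assume that a repeat was deleted, and $x$ is one of the $\kappa(\pi(y))$ extensions of $y$.

Otherwise, $x$ arises by inserting a new value into $y$. The new entry must be an ascent top, and must not change whether its successor is one. So it is either a new minimum placed in front, or it is placed in sorted position within a run whose first entry is smaller. This gives $1+\sum_a(m+1-a)$ insertions.

Suppose that two insertions, at positions $i<j$, give the same $x$. Comparing the two deletions shows that $x_\ell$ and $x_{\ell+1}$ have the same multiplicity for $i\le\ell<j$. So $x_i,\dots,x_j$ each occur once, and are therefore increasing. The same comparison now gives $x_{\ell+1}=x_\ell+1$. Thus the positions that produce a given $x$ form an interval, and the overcount is the number of pairs of adjacent positions that produce the same sequence. These pairs correspond to the $s$ ways of replacing an entry that occurs once in $y$ with two consecutive increasing values.
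\end{proof}

For $y\in\MA_5$, the lemma gives the following values, where $\kappa=\kappa(\pi(y))$.
\begin{itemize}
\item If $m\le2$, then $\cov(y)\le11$. If $m=5$, then $\cov(y)=16$.
\item If $m=3$, then $\kappa=6$ for $\pi=123$ and $\kappa=5$ for $\pi=132$. We have $\cov(y)=\kappa+8$ if the values of the two repeats are $\{1,1\}$ or $\{1,2\}$, and $\cov(y)\le\kappa+7$ otherwise.
\item If $m=4$ and the repeat is $a$, then $\cov(y)=17-\mathrm{inv}(\pi)-a$.
\end{itemize}
Hence the sequences $y\in\MA_5$ with $\cov(y)=14$ are
\begin{equation}\label{eq_list5}
\begin{gathered}
11123,\ 11213,\ 11231,\ 12113,\ 12131,\ 12311,\\
11223,\ 11232,\ 12132,\ 12213,\ 12231,\ 12321,\\
12334,\ 12343,\ 12423,\ 13412,\ 14123.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_cand}
Every Bell pattern appears in~\eqref{eq_list5} or is one of
$$
212,\ 1212,\ 2132,\ 2213,\ 2231,\ 2321,\ 3412,\ 4123,\ 3112,\ 3121.
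$$
\end{lemma}
\begin{proof}
By~\eqref{eq_diff}, a Bell pattern $y$ has length at most $5$, and it appears in~\eqref{eq_list5} if its length is $5$. Every pattern of length at most $3$, other than $212$ and $321$, is contained in a member of $\MA_4$. The pattern $321$ is contained in both $12321$ and $13121$. So let $y$ have length $4$. Then $y\notin\MA$.

Suppose that $y_1=1$. Of the $26$ patterns of length $4$ that start with $1$, eleven are not in $\MA$. One is $1212$. Eight are contained in two members of $\MA_5$:
$$
\begin{array}{lll}
1132:\ 11232,\,11312;&1321:\ 12321,\,13121;&1322:\ 12322,\,13122;\\
1332:\ 12332,\,13312;&1243:\ 12343,\,12413;&1324:\ 12324,\,13124;\\
1342:\ 12342,\,13412;&1423:\ 12423,\,14123.
\end{array}
$$
The last two, $1323$ and $1432$, are contained in none. Indeed, $1323$ contains $212$, and $12132$ is the only member of $\MA_5$ that does. A modified ascent sequence containing $1432$ has at least four values and at least two repeats.

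Suppose that $y_1>1$. The member of $\MA_5$ that contains $y$ consists of a $1$ followed by an occurrence of $y$. Since $1\oplus y\notin\MA$, it is the concatenation $1y$. Let $x\in\MA_6$ contain $y$ but not $1y$, and let $a$ be the smallest value in an occurrence of $y$. The leftmost copy of $a$ lies to the right of the first entry of the occurrence. Its predecessor and $x_1$ are therefore two different entries smaller than $a$, and they are the only entries outside the occurrence. This predecessor follows a larger entry, so it is a repeat and equals $1$.

Thus $x$ is obtained from $y$ by increasing all entries by one and inserting a $1$ both in front and just before the leftmost $2$. This word is in $\MA$ because $1y$ is. It can contain $1y$ only through the deletion of a value that occurs once, which leaves exactly two $1$s. So it contains $1y$ if and only if $y$ has a single $1$, in which case we delete the $2$.

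By~\eqref{eq_diff}, there are now two possibilities. Either $y$ has a single $1$ and $\cov(1y)=14$, which gives $2132$, $2213$, $2231$, $2321$, $3412$ and $4123$. Or $y$ has several $1$s and $\cov(1y)=13$, which gives $3112$ and $3121$.
\end{proof}

\subsection{The remaining candidates}

\begin{lemma}\label{lem_111}
No Bell pattern contains $111$, and none of $12213$, $12231$ and $12321$ is a Bell pattern.
\end{lemma}
\begin{proof}
Refine a skeleton with $j\ge2$ stars by choosing two of them. Replacing them with $\bu\st$ and $\st\bu\st$ gives $j+1$ stars, while replacing them with $\bu$ and $\st\bu$ gives $j-1$ stars. Start from $1\st1\st$, go up to $r$ stars, go down to one star, and replace that star with $\bu$. For $n=4r-3$, this shows that
$$
|\MA_n(111)|\ge\prod_{j=2}^{r-1}\binom j2^2=\frac{(r-1)!^2\,(r-2)!^2}{4^{r-2}}\ge\varepsilon^nn!
$$
for some constant $\varepsilon>0$. On the other hand, $B_n=o(\varepsilon^nn!)$, since $\sum_nB_nw^n/n!=\exp(e^w-1)$ is entire. This proves the first claim.

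The sequence $131243252\in\MA$ contains each $y\in\{2213,2231,2321\}$. It avoids $1221$, and hence it avoids $1y$. Thus $|\MA_9(1y)|>|\MA_9(y)|=B_9$.
\end{proof}

\begin{lemma}\label{lem_138}
Each of $3112$, $3121$, $12423$, $13412$ and $14123$ is contained in at least $138$ members of $\MA_7$. Consequently, so are $3412$ and $4123$.
\end{lemma}
\begin{proof}
Let $y$ be one of the five patterns and let $m=\max(y)$. We exhibit the following numbers of sequences, according to their maximum.
$$
\begin{array}{c|ccccc}
&3112&3121&12423&13412&14123\\\hline
m&15&15&45&36&36\\
m+1&72&72&77&80&80\\
m+2&51&51&16&22&22
\end{array}
$$

\emph{Maximum $m$.} Extend twice the sequence $13112$, $13121$, $12423$, $13412$ or $14123$. This gives $\binom{\kappa+1}2$ sequences, where $\kappa=5,5,9,8,8$, respectively.

\emph{Maximum $m+1$.} Table~\ref{table} lists members of $\MA_6$ that contain $y$, grouped by their permutation $\pi$. Each has $\kappa(\pi)$ extensions. Two members of a group share one extension if they differ by moving a unit from one cell to another, and share none otherwise. The resulting number of extensions of each group is given in parentheses. The last column lists further members of $\MA_7$ that contain $y$. Their permutations $\pi$ differ from those of the groups, except for $1312142$, which is not an extension of $131124$.

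\emph{Maximum $m+2$, for $m=4$.} A member of $\MA_{7,6}$ has two runs. It is specified by its repeat $a$ and by an arbitrary word $w\in\{1,2\}^{6-a}$ that records the run containing each of $a+1,\dots,6$. It contains $12423$ if $a\ge2$ and $w$ has the subsequence $21$, which gives $11+4+1=16$ sequences. It contains $13412$ if $w$ has the subsequence $211$, and $14123$ if $w$ has the subsequence $221$. Each of these gives $16+5+1=22$ sequences.

\emph{Maximum $m+2$, for $m=3$.} Consider the members of $\MA_{7,5}$ whose second and third runs start with $a'$ and $a$, where $a'\le a$ and the second run contains $a$. Each value strictly between $a'$ and $a$ may go in either of the first two runs. The runs of the values above $a$ are recorded by an arbitrary word $w\in\{1,2,3\}^{5-a}$. The sequence contains $3112$ if $w$ has the subsequence $31$, and $3121$ if $w$ has the subsequence $21$. In both cases, for $a=1,2,3$ there are $33,7,1$ such words, and $1,2,4$ choices for $a'$ and the values between $a'$ and $a$. The total is $33+14+4=51$.
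\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
$y$ & Length six (number of extensions) & Length seven\\
\midrule
$3112$ & 124113, 124223 (18); 131124 (9); & 1231142, 1312142\\
 & 131412, 134112 (15); 141312 (7); &\\
 & 141123, 141213, 141223 (21) &\\
\midrule
$3121$ & 124131, 124232 (18); 134121 (8); & 1231421\\
 & 131214, 131241 (17); 141312 (7); &\\
 & 141213, 141231, 141232 (21) &\\
\midrule
$12423$ & 123524, 123534 (27); 124235 (14); & 1234253, 1251423, 1252413, 1252423,\\
 & 124523 (13); 125234 (13) & 1312524, 1312534, 1353124, 1353412,\\
 & & 1412523, 1512423\\
\midrule
$13412$ & 124513, 124523 (25); 134125 (13); & 1234152, 1351412, 1353412, 1412513,\\
 & 134512 (12); 135124 (12); 145123 (11) & 1413512, 1451312, 1513412\\
\midrule
$14123$ & 125134, 125234 (25); 135124 (12); & 1412513, 1412523, 1512413, 1512423,\\
 & 141235 (13); 145123 (11); 151234 (12) & 1513124, 1513412, 1514123\\
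\bottomrule
\end{tabular}
\caption{Modified ascent sequences that contain $y$ and have maximum $\max(y)+1$.}\label{table}
\end{table}

Lemma~\ref{lem_111} excludes the first row of~\eqref{eq_list5}, as well as $12213$, $12231$ and $12321$. Lemma~\ref{lem_138} and~\eqref{eq_diff} exclude $12423$, $13412$, $14123$, $3412$, $4123$, $3112$ and $3121$. The candidates of Lemma~\ref{lem_cand} that survive are the eleven patterns of Theorem~\ref{thm_bell}, whose proof is now complete.

\section{Final remarks}\label{sec_final}

We have determined the whole Wilf class of $\PP_2$. For $k\ge3$, we have proved equivalences but not that our list is complete. The class of $\PP_k$ contains the patterns $12\,3^b\,4\,3^e$ with $b\ge1$ and $b+e=k$, by Proposition~\ref{prop_11}. It also contains $1213\,2^{k-1}$ and $121\,2^{k-1}$, because $\MA(y)=\MA(1y)$ whenever $y_2$ is the only copy of $1$ in $y$~\cite[Lemma~3.1]{Ce1}. Together with $\PP_k$, this makes $5k+1$ patterns. Do they form a full Wilf class for every $k\ge2$?

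The proof of Lemma~\ref{lem_LR} rests on an identity of generating functions. It would be interesting to have a direct bijection on $\MA$ that carries the pivots for one pattern in $\PP_k$ to the pivots for another.

\begin{thebibliography}{9}
\bibitem{ALR} M. H. Albert, S. Linton and N. Ru\v{s}kuc, The insertion encoding of permutations, \emph{Electron. J. Combin.} 12 (2005), R47.
\bibitem{BW} E. Babson and J. West, The permutations $123p_4\cdots p_m$ and $321p_4\cdots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} 16 (2000), 373--380.
\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.
\bibitem{BMCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.
\bibitem{Ce1} G. Cerbai, Modified ascent sequences and Bell numbers, \emph{Electron. J. Combin.} 31(4) (2024), P4.31.
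\bibitem{Ce2} G. Cerbai, Pattern-avoiding modified ascent sequences, \emph{Electron. J. Combin.} 32(3) (2025), P3.6.
\bibitem{CC} G. Cerbai and A. Claesson, Transport of patterns by Burge transpose, \emph{European J. Combin.} 108 (2023), 103630.
\bibitem{DS} P. Duncan and E. Steingr\'imsson, Pattern avoidance in ascent sequences, \emph{Electron. J. Combin.} 18(1) (2011), P226.
\bibitem{JM} V. Jel\'inek and T. Mansour, On pattern-avoiding partitions, \emph{Electron. J. Combin.} 15 (2008), R39.
\end{thebibliography}

\end{document}
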